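\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cR}{\mathbb{R}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Subordination principle: exact conditions and uniqueness]{Subordination principle for generalized time-fractional evolution equations: exact conditions and uniqueness}
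\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation
$$u(t)=u_0+\int_0^tk(t,s)Lu(s)\,ds,$$
where $L$ generates a strongly continuous semigroup. Bender, Bormann and Butko constructed a solution by subordination, assuming that the scalar solution is completely monotone in the spectral parameter. We replace this hypothesis by a necessary and sufficient one: the equation is solvable for all generators exactly when subordination holds with signed measures. For homogeneous kernels we give conditions on the Mellin transform of the kernel, which are necessary and sufficient for kernels of power type. We prove that, for every nondegenerate homogeneous kernel, solvability for all generators implies uniqueness, with no restriction on growth at infinity. For general kernels uniqueness can fail, even if $k\geq0$ and complete monotonicity holds, and we characterize the generators for which it fails.
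\end{abstract}

\maketitle

\section{Introduction}

The marginal laws of many models of anomalous diffusion obey evolution equations with memory. Time changes by inverse subordinators lead to kernels of convolution type. Randomly scaled Gaussian processes, such as generalized grey Brownian motion, lead to homogeneous kernels (see~\cite{BB,BM}). In both cases the equation has the form
\begin{equation}\label{eq:main}
u(t)=u_0+\int_0^t k(t,s)Lu(s)\,ds,\qquad t>0,
\end{equation}
where $L$ generates a strongly continuous semigroup $(T_t)_{t\geq0}$.

For completely positive convolution kernels, it is classical that~\eqref{eq:main} is well posed and that its solution is an average of the orbit $(T_au_0)_{a\geq0}$. See Pr\"uss~\cite[Section~4]{Pruss}, and~\cite{KL} for recent developments. Equations associated with monotone Markov processes were treated by Kolokoltsov~\cite{Kol}, and self-similar equations associated with Bernstein functions by Patie and Srapionyan~\cite{PSr}. For general kernels, the strongest result we know of is due to Bender, Bormann and Butko~\cite[Theorem~2.1]{BBB}. Let $\Phi(t,\lambda)$ be the solution of~\eqref{eq:main} with $L=\lambda\in\cC$ and $u_0=1$. Under an $L^{1+\eps}$-bound on $k$, they show that if each $\Phi(t,-\cdot)$ is completely monotone, and hence the Laplace transform of a probability measure $\mu_t$, then
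\begin{equation}\label{eq:sub}
u(t)=\int_{[0,\infty)}T_au_0\,\mu_t(da)
\end{equation}
solves~\eqref{eq:main} for every $u_0\in\Dom(L)$. This leaves three questions. Which condition is necessary for solvability? How can it be read off from $k$? Is~\eqref{eq:sub} the only solution?

We address these questions in Section~\ref{sec:main}. Theorem~\ref{thm:iff} gives a necessary and sufficient condition under an $L^1$-bound on $k$. Theorem~\ref{thm:symbol} turns it into an explicit test for homogeneous kernels. Theorem~\ref{thm:unique} gives uniqueness for homogeneous kernels, and Theorem~\ref{thm:chain} describes exactly when uniqueness fails for general kernels. Section~\ref{sec:examples} contains Feynman-Kac formulae, examples beyond the range of~\cite{BBB}, and counterexamples concerning our hypotheses. The proofs are collected in Section~\ref{sec:proofs}.

Several tools come from earlier work. The use of Yosida approximations to verify~\eqref{eq:sub} follows~\cite{BBB}, and condition~\eqref{eq:widder} below is modelled on the real inversion theory of the Laplace transform~\cite{Widder}. The Mellin transform of the kernel is the basic object in the scalar theory of cordial Volterra equations~\cite{Vai}. Gamma-type solutions of the difference equation~\eqref{eq:c} go back to Webster~\cite{Web}. When the coefficient comes from a Bernstein function, Patie and Savov~\cite{PSa} described their decay by an integrated argument like our function $\Theta$. The uniqueness proof borrows the truncation in time from Lyubich's theorem on the abstract Cauchy problem~\cite{Lyu}, and the choice of scales from the method of P\'olya peaks.

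\section{Main results}\label{sec:main}

\begin{assumption}\label{ass:L}
The operator $(L,\Dom(L))$ generates a strongly continuous semigroup $(T_t)_{t\geq0}$ on a complex Banach space $X$.
\end{assumption}

\begin{assumption}\label{ass:k0}
The kernel $k$ is a real Borel function on $\{0<s<t\}$. For each $T>0$,
$$
\omega_T(h):=\sup_{0<t\leq T}\int_{(t-h)^+}^t|k(t,s)|\,ds
$$
is finite for all $h>0$ and tends to $0$ as $h\searrow0$.
\end{assumption}

Every locally integrable convolution kernel satisfies this assumption. The condition imposed in~\cite{BBB} is the following stronger one.

\begin{assumption}\label{ass:k1}
The kernel $k$ is a real Borel function, and there are $\alpha^*\in[0,1)$ and $\eps>0$ such that $t^{\alpha^*-1/(1+\eps)}\|k(t,\cdot)\|_{L^{1+\eps}(0,t)}$ is bounded on every interval $(0,T]$.
\end{assumption}

By H\"older's inequality, Assumption~\ref{ass:k1} gives $\omega_T(h)\leq C_Th^\delta$ with $\delta=\min\{1-\alpha^*,\eps/(1+\eps)\}$.

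A \emph{solution} of~\eqref{eq:main} is a function $u:[0,\infty)\to\Dom(L)$, strongly measurable and locally bounded in the graph norm, which satisfies $u(0)=u_0$ and~\eqref{eq:main} for all $t>0$. Under Assumption~\ref{ass:k0}, every solution satisfies $\lim_{t\searrow0}u(t)=u_0$. We put
$$
Kf(t):=\int_0^tk(t,s)f(s)\,ds,\qquad c_n:=K^n1,\qquad \Phi(t,\lambda):=\sum_{n=0}^\infty c_n(t)\lambda^n .
$$
The function $\Phi(t,\cdot)$ is entire by Lemma~\ref{lem:K} below.

\begin{theorem}\label{thm:iff}
Under Assumption~\ref{ass:k0} the following are equivalent.

\noindent (a) Equation~\eqref{eq:main} has a solution for every $L$ as in Assumption~\ref{ass:L} and every $u_0\in\Dom(L)$.

\noindent (b) For all $T,r>0$,
\begin{equation}\label{eq:widder}
\sup_{t\leq T}\ \sup_{n\in\Nat}\ \sum_{j=0}^\infty\frac{(n+r)^j}{j!}\,\big|(\partial_\lambda^j\Phi)(t,-n)\big|<\infty .
\end{equation}

\noindent (c) There are signed measures $\mu_t$, $t\geq0$, on $[0,\infty)$ such that, for all $T,r>0$ and $\lambda\in\cC$,
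$$
\sup_{t\leq T}\int e^{ra}|\mu_t|(da)<\infty,\qquad \Phi(t,\lambda)=\int e^{\lambda a}\mu_t(da).
$$

In this case~\eqref{eq:sub} is a solution. Moreover, all $\mu_t$ are probability measures if and only if this solution satisfies $\|u(t)\|\leq\|u_0\|$ whenever $(T_t)_{t\geq0}$ is a contraction semigroup.
\end{theorem}

We call $k$ \emph{subordinating} if it satisfies (a)--(c).

\begin{remark}
If $\Phi(t,-\cdot)$ is completely monotone, the sum in~\eqref{eq:widder} equals $\Phi(t,r)$. So Theorem~\ref{thm:iff} contains the subordination principle of~\cite{BBB}, and shows that the hypothesis made there characterizes contractivity. It is not necessary for solvability, see Example~\ref{ex:prab}.
\end{remark}

We now pass to homogeneous kernels. For them Assumption~\ref{ass:k1} takes the following form.

\begin{assumption}\label{ass:hom}
There are $\theta,\eps>0$ such that $k(t,ts)=t^{\theta-1}k(1,s)$ for $t>0$ and $s\in(0,1)$, where $k(1,\cdot)$ is a real Borel function in $L^{1+\eps}(0,1)$.
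\end{assumption}

We write $z=x+iy$ and $\HH:=\{z:x\geq0\}$, and define
$$
m(z):=\int_0^1k(1,s)s^{\theta z}\,ds,\qquad \psi(z):=(1+z)m(z).
$$
We call $m$ the \emph{symbol} of $k$. By induction, $c_n(t)=t^{n\theta}m(0)\cdots m(n-1)$. Hence it suffices to verify (c) for $t=1$, and $\mu_t$ is the image of $\mu_1$ under $a\mapsto at^\theta$. If $m(0)=0$, then $\Phi\equiv1$ and $u\equiv u_0$ is a solution. We call $k$ \emph{nondegenerate} if $m(0)\neq0$.

Consider the condition
\begin{equation}\label{eq:Z}
m(0)>0\quad\text{and}\quad m(z)\neq0\ \text{ for all }z\in\HH. \tag{Z}
\end{equation}
Under~\eqref{eq:Z} we take the continuous branch of $\arg\psi$ with $\arg\psi(0)=0$ and put, for $y\geq0$,
$$
\Theta(y):=\int_0^y\arg\psi(iv)\,dv,\qquad
\Omega(y):=\max_{z\in\HH,\ |z|\leq2y}\Big(|\psi(z)|+\log\frac1{|m(z)|}\Big).
$$
We say that $k$ is of \emph{power type} if there are $\eta>0$, exponents $0<\beta=\beta_0<\dots<\beta_J$ and real numbers $a_0\neq0,a_1,\dots,a_J$ such that
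\begin{equation}\label{eq:power}
m(z)=\sum_{j=0}^Ja_j(1+z)^{-\beta_j}+O(|z|^{-\beta-2}),\qquad |z|\to\infty,\quad x\geq-\eta .
\end{equation}

\begin{theorem}\label{thm:symbol}
Let $k$ satisfy Assumption~\ref{ass:hom} and be nondegenerate.

\noindent (i) If $k$ is subordinating, then~\eqref{eq:Z} holds and $\Theta$ is bounded below.

\noindent (ii) If~\eqref{eq:Z} holds and $\Theta(y)/\Omega(y)\to+\infty$ as $y\to\infty$, then $k$ is subordinating.

\noindent (iii) A kernel of power type is subordinating if and only if~\eqref{eq:Z} holds and $\Theta$ is bounded below.
\end{theorem}

Parts (i) and (ii) require no smoothness of $k$, but leave a gap. Proposition~\ref{prop:gap} shows that, for arbitrary homogeneous kernels, no growth condition on $\Theta$ can close it.

Our uniqueness theorem requires neither smoothness nor positivity.

\begin{theorem}\label{thm:unique}
Let $k$ satisfy Assumption~\ref{ass:hom} and be nondegenerate and subordinating. Then, for every $L$ as in Assumption~\ref{ass:L} and every $u_0\in\Dom(L)$,
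$$
u(t)=\int T_{at^\theta}u_0\,\mu_1(da)
$$
is the only solution of~\eqref{eq:main}.
\end{theorem}

In particular, the solution $\E[T_{At^\theta}u_0]$ of~\cite[Theorem~2.1~(iii)]{BBB} is unique unless $A=0$ almost surely. This exception cannot be removed (Example~\ref{ex:degenerate}). For general kernels, uniqueness depends on $L$.

\begin{theorem}\label{thm:chain}
For $L$ as in Assumption~\ref{ass:L} the following are equivalent.

\noindent (a) For every kernel satisfying Assumption~\ref{ass:k1}, equation~\eqref{eq:main} has at most one solution for each $u_0$.

\noindent (b) The same holds for every nonnegative kernel satisfying Assumption~\ref{ass:k1} for which all functions $\Phi(t,-\cdot)$ are completely monotone.

\noindent (c) If $(\ffi_n)_{n\geq0}\subset\Dom(L)$ satisfies $L\ffi_{n+1}=\ffi_n$ and $\|\ffi_n\|^{1/n}=O(n^{-\delta})$ for some $\delta>0$, then $\ffi_0=0$.
\end{theorem}

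\begin{remark}\label{rem:chain}
Condition (c) holds for normal operators, since $\|Q\ffi_0\|\leq\|LQ\|^n\|\ffi_n\|\to0$ for the spectral projection $Q$ of any bounded set. It also holds for generators of groups. Indeed, $F(\lambda):=-\sum_{n\geq0}\lambda^n\ffi_{n+1}$ is entire of finite order and satisfies $(\lambda-L)F(\lambda)=\ffi_0$. It is therefore $O(1/|\Re\lambda|)$ outside a vertical strip, and vanishes by the Phragm\'en-Lindel\"of and Liouville theorems.

Condition (c) fails for the Feller generator $L=d/dx$ on the space $C_\infty([0,\infty))$ of continuous functions vanishing at infinity: take $\ffi_n(x)=(-1)^n(1-x)_+^{n+2}/(n+2)!$. Thus the hypotheses of~\cite[Theorem~2.1]{BBB} do not imply uniqueness, even for $k\geq0$.
\end{remark}

\section{Feynman-Kac formulae, examples and further remarks}\label{sec:examples}

Let $k$ be subordinating. Let $A(t)$ be a random variable with law $|\mu_t|/\|\mu_t\|$, and put $W(t):=\|\mu_t\|\,\frac{d\mu_t}{d|\mu_t|}(A(t))$. Formula~\eqref{eq:sub} and Fubini's theorem give the following extension of~\cite[Corollary~2.1]{BBB}, where $W=1$.

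\begin{corollary}
Let $\xi$ be a Markov process with right-continuous paths, independent of $(A(t))_{t\geq0}$, and let $V$ be a Borel function bounded above. Suppose that $T_t\ffi(x):=\E^x[\ffi(\xi_t)\exp\int_0^tV(\xi_s)ds]$ defines a strongly continuous semigroup, with generator $L$, on a closed subspace of the bounded Borel functions. Then, for $u_0\in\Dom(L)$,
$$
u(t,x):=\E^x\Big[W(t)\,u_0(\xi_{A(t)})\exp\int_0^{A(t)}V(\xi_s)\,ds\Big]
$$
solves~\eqref{eq:main}. If $k$ satisfies Assumption~\ref{ass:hom} and is nondegenerate, one may take $A(t)=A(1)t^\theta$ and $W(t)=W(1)$, and $u$ is the only solution.
\end{corollary}

For homogeneous $k$ with $\theta<2$ and $L=\frac12\Delta$, the formula can be written as $u(t,x)=\E[W(1)u_0(x+\sqrt{A(1)}B_t^{\theta/2})]$, with an independent fractional Brownian motion $B^{\theta/2}$.

\begin{example}\label{ex:abel}
Let $\theta,\beta>0$ and
$$
k(t,s)=t^{\theta-\beta}(t-s)^{\beta-1}g(s/t),
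$$
where $g(r)=r^pg_0(r)$ with $p>-1$, $g_0\in C^\infty[0,1]$ and $g(1)\neq0$. This kernel is of power type, with $a_0=g(1)\Gamma(\beta)\theta^{-\beta}$. To see this, substitute $s=e^{-\tau}$ in $m$, subtract multiples of finitely many functions $\tau^{\beta-1+j}e^{-\theta\tau}$, and integrate by parts. For $\beta\neq1$ we get $\Theta(y)\sim\frac\pi2(1-\beta)y$. For $\beta=1$ we get
$$
\psi(z)=\frac{g(1)}{\theta}\Big(1-\frac{\gamma}{z}+O(|z|^{-2})\Big),\qquad \gamma:=\frac{g'(1)-(\theta-1)g(1)}{\theta g(1)},
$$
and so $\Theta(y)=\gamma\log y+O(1)$. Hence a nondegenerate kernel of this form is subordinating if and only if $g(1)>0$, $m$ has no zeros in $\HH$, and
$$
\beta<1,\qquad\text{or}\qquad\beta=1\ \text{ and }\ g'(1)\geq(\theta-1)g(1).
$$

The condition on zeros is not automatic for positive kernels. Take $0\neq\chi\in C_c^\infty(0,1)$ with $\chi\geq0$, and $k(1,s)=(1-s)^{\beta-1}+b(\chi(s)+4\chi(2s))$. The symbol of the second term contains the factor $1+2^{1-\theta z}$. By Hurwitz's theorem, $m$ has a zero in $\HH$ when $b$ is large.
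\end{example}

\begin{example}\label{ex:prab}
For $q_1,q_2,q_3>0$ let
$$
m(z)=\frac{z+q_3}{z+1}\,\frac{\Gamma(q_1z+q_2)}{\Gamma(q_1z+q_1+q_2)}.
$$
This is the Laplace transform of $f:=f_0+(q_3-1)\,e^{-(\cdot)}*f_0$, where $f_0(\tau):=e^{-q_2\tau/q_1}(1-e^{-\tau/q_1})^{q_1-1}/\Gamma(q_1+1)$. So $m$ is the symbol of the kernel with $k(1,s)=\theta f(-\theta\log s)/s$, which satisfies Assumption~\ref{ass:hom}. Here
$$
\Phi(t,\lambda)=\Gamma(q_2)E^{q_3}_{q_1,q_2}(\lambda t^\theta)
$$
is given by the Prabhakar function, as for the Marichev-Saigo-Maeda kernels in~\cite{BBB,BB}. Complete monotonicity holds exactly when $q_1\leq1$ and $q_2\geq q_1q_3$ (see~\cite[Corollary~1]{CPR} and the references there). By Stirling's formula, $k$ is of power type with $\beta=q_1$, and $\psi(z)=(z+q_3)/(z+q_2)$ if $q_1=1$. By Theorems~\ref{thm:symbol} and~\ref{thm:unique}, equation~\eqref{eq:main} is uniquely solvable for all generators exactly when
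$$
q_1<1,\qquad\text{or}\qquad q_1=1\ \text{ and }\ q_2\geq q_3 .
$$
So for $q_1<1$ the restriction $q_2\geq q_1q_3$ disappears.
\end{example}

\begin{example}\label{ex:degenerate}
The kernel $k(t,s)=\log(t/s)-1$ satisfies Assumption~\ref{ass:hom} with $\theta=1$ and $m(0)=0$. Let $L=d/dx$ on $C_\infty([0,\infty))$, let $0\neq\chi\in C_c^\infty(1,\infty)$, and put $u(t,x):=\int_0^t\chi(r-x)\,dr/r$. Since $\int_r^tk(t,s)ds=-r\log(t/r)$, we have
$$
KLu(t,x)=\int_0^t\chi'(r-x)\log(t/r)\,dr=u(t,x).
$$
Thus $u$ is a nonzero smooth solution with $u_0=0$.
\end{example}

Finally, the case of bounded $\Theta$ contains the general problem of recognizing Laplace transforms of measures among bounded holomorphic functions.

\begin{proposition}\label{prop:gap}
Let $F$ be holomorphic on $\{x>-1/2\}$ and real on the real axis, with $F(0)=0$ and $|F|\leq1/2$. Then
$$
m(z):=\frac{1+F(z+1)}{(1+z)(1+F(z))}
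$$
is the symbol of a kernel satisfying Assumption~\ref{ass:hom} with $\theta=\eps=1$. Condition~\eqref{eq:Z} holds and $\Theta$ is bounded. The kernel is subordinating if and only if $F$ is, on $\HH$, the Laplace transform of a finite signed measure on $[0,\infty)$. In particular, it is not subordinating for $F(z)=\frac18(\cos\log(1+z)-1)$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes finite constants which may change from line to line.

\begin{lemma}\label{lem:K}
Let Assumption~\ref{ass:k0} hold, and consider $K$ on the bounded strongly measurable functions $[0,T]\to X$ with the supremum norm. Then $\|K^n\|^{1/n}\to0$. Under Assumption~\ref{ass:k1}, $\|K^n\|^{1/n}=O(n^{-\delta})$ for some $\delta>0$. If $L$ is bounded, the only solution of~\eqref{eq:main} is $\Phi(t,L)u_0:=\sum_nc_n(t)L^nu_0$.
\end{lemma}

\begin{proof}
With respect to the norm $\sup_te^{-nt}\|f(t)\|$, the operator $K$ has norm at most
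$$
\sup_{t\leq T}\int_0^t|k(t,s)|e^{-n(t-s)}ds\leq\int_0^\infty ne^{-nh}\omega_T(h)\,dh=:\eps_n .
$$
Hence $\|K^n\|^{1/n}\leq e^T\eps_n$. We have $\eps_n\to0$, and $\eps_n=O(n^{-\delta})$ if $\omega_T(h)\leq Ch^\delta$. The last claim follows from the Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(a)$\Rightarrow$(b). Let $S$ be the right shift on $\ell^1(\Nat_0)$ and $L_n:=(n+r)S-n$. Then $\|e^{aL_n}\|\leq e^{ra}$ for $a\geq0$. So $L:=\bigoplus_nL_n$ generates a strongly continuous semigroup on the $\ell^1$-sum $X$ of countably many copies of $\ell^1(\Nat_0)$. Given $\ffi=(\ffi_n)\in X$, let $u$ be a solution with $u_0=(r+1-L)^{-1}\ffi$. Lemma~\ref{lem:K}, applied to each component, gives
$$
(r+1-L)u(t)=(\Phi(t,L_n)\ffi_n)_{n\in\Nat}.
$$
The left side is bounded on $[0,T]$. The uniform boundedness principle yields $\sup_{t\leq T}\sup_n\|\Phi(t,L_n)\|<\infty$. By Taylor expansion at $-n$,
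$$
\Phi(t,L_n)=\sum_{j\geq0}\frac{(n+r)^j}{j!}(\partial^j_\lambda\Phi)(t,-n)\,S^j,
$$
and the norm of this operator is the sum in~\eqref{eq:widder}.

(b)$\Rightarrow$(c). Put $\mu_{t,n}:=\sum_j\frac{n^j}{j!}(\partial_\lambda^j\Phi)(t,-n)\,\delta_{j/n}$. Since $ne^{r/n}\leq n+e^r$, condition (b) bounds $\int e^{ra}|\mu_{t,n}|(da)$ uniformly in $n$ and $t\leq T$, for each $r$. For fixed $t$, a subsequence converges vaguely to a measure $\mu_t$ with the same bounds. These bounds allow us to pass to the limit in
$$
\int e^{\lambda a}\mu_{t,n}(da)=\Phi\big(t,n(e^{\lambda/n}-1)\big),
$$
which gives (c).

(c)$\Rightarrow$(a). Let now $L_n:=nL(n-L)^{-1}$ be the Yosida approximations of $L$. There are $C,r$ such that $\|e^{aL_n}\|\leq Ce^{ra}$ for all $a\geq0$ and all large $n$. Moreover, $e^{aL_n}\to T_a$ strongly and $L_nu_0\to Lu_0$. Comparing power series gives $\Phi(t,L_n)=\int e^{aL_n}\mu_t(da)$. These operators are bounded uniformly in $n$ and $t\leq T$, and converge strongly to $\Phi(t,L):=\int T_a\,\mu_t(da)$. By Lemma~\ref{lem:K},
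$$
\Phi(t,L_n)u_0=u_0+\int_0^tk(t,s)\Phi(s,L_n)L_nu_0\,ds .
$$
We let $n\to\infty$ by dominated convergence. Since $L$ is closed, $\Phi(s,L)Lu_0=L\Phi(s,L)u_0$. Measurability and local boundedness pass to the limit, so~\eqref{eq:sub} is a solution.

If the $\mu_t$ are probability measures, contractivity is clear. Conversely, apply contractivity to $L=n(S-1)$ and the first unit vector of $\ell^1(\Nat_0)$. This gives $\|\mu_{t,n}\|\leq1$, hence $\|\mu_t\|\leq1$. As $\mu_t$ has total mass $\Phi(t,0)=1$, it is a probability measure.
\end{proof}

We turn to kernels satisfying Assumption~\ref{ass:hom}. By H\"older's inequality there are $\eta\in(0,1)$ and $\delta>0$ such that $m$ is holomorphic near $\{x\geq-\eta\}$ and
\begin{equation}\label{eq:mdecay}
|m(z)|\leq C(1+x)^{-\delta},\qquad x\geq-\eta .
\end{equation}
By this and the Riemann-Lebesgue lemma, $m(z)\to0$ as $|z|\to\infty$ in $\HH$. All logarithms below are taken real on the positive axis. Under~\eqref{eq:Z}, the function
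$$
h(z):=1+\log\big(\sup\nolimits_{\HH}|m|\big)-\log|m(z)|\geq1
$$
is harmonic on $\HH$.

\begin{lemma}\label{lem:c}
Assume~\eqref{eq:Z}. There is a function $c$, holomorphic and zero-free near $\HH$ and positive on $[0,\infty)$, such that
\begin{equation}\label{eq:c}
c(0)=1,\qquad c(z+1)=m(z)c(z).
\end{equation}
It satisfies $|\log c(z)|\leq C(1+y^4)$ for $1\leq x\leq2$, and $P:=\log|c|$ satisfies
\begin{equation}\label{eq:osc}
|P(z+w)-P(z)|\leq C_1h(z),\qquad x\geq1,\quad 0\leq w\leq1,
\end{equation}
with a constant $C_1\geq1$. Furthermore, $M(z):=\Gamma(z+1)c(z)$ satisfies $M(z+1)=\psi(z)M(z)$ and
\begin{equation}\label{eq:raabe}
\int_0^1\log|M(w+iy)|\,dw=\mathrm{const}-\Theta(y),\qquad y\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By the Herglotz representation, $h(z)=d\,x+\int x|z-iv|^{-2}\nu(dv)$ for $x>0$, where $d\geq0$ and $\nu$ is a positive measure with $\int(1+v^2)^{-1}\nu(dv)<\infty$. Hence $(\log m)''(z)=-2\int(z-iv)^{-3}\nu(dv)$. For $x\geq1$ we have $\sum_{j\geq0}|z+j-iv|^{-3}\leq C|z-iv|^{-2}$, and therefore
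$$
\sum_{j\geq0}|(\log m)''(z+j)|\leq Ch(z),\qquad x\geq1 .
$$
Thus $-\sum_{j\geq0}(\log m)''(z+j)$ is holomorphic near $\HH$. Let $g$ be a second primitive of it, real on $[0,\infty)$. Then $g(z+1)-g(z)-\log m(z)$ is affine. After adding a real polynomial of degree at most two to $g$, we may assume that this affine function vanishes and $g(0)=0$. Put $c:=e^g$.

As $h\geq1$, we still have $|g''|\leq Ch$ for $x\geq1$. The Herglotz representation gives $h(z)\leq C(1+y^2)$ for $1\leq x\leq2$, which yields the bound on $\log c$. It also gives $h(z+w)\leq2h(z)$ in the range of~\eqref{eq:osc}. On the segment $z+[0,1]$, the function $\partial_xP$ thus has derivative $O(h(z))$ and mean value $\log|m(z)|=O(h(z))$. This proves~\eqref{eq:osc}. Finally, $\int_0^1\log M(z+w)dw$ has derivative $\log\psi(z)$, and integration along the imaginary axis gives~\eqref{eq:raabe}.
\end{proof}

We use Carlson's theorem~\cite[Chapter~9]{Boas} in the following form. A function which is continuous on $\HH$, holomorphic in its interior, bounded by $Ce^{\pi|y|/2}$ and zero at all positive integers vanishes identically.

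\begin{lemma}\label{lem:nec}
Let $k$ be nondegenerate and subordinating. Then~\eqref{eq:Z} holds, $M(z)=\int_{(0,\infty)}a^z\mu_1(da)$ on $\HH$, and for every $r\geq0$
\begin{equation}\label{eq:type}
|c(z)|\leq C_re^{-rx+\pi|y|/2},\qquad z\in\HH .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde c(z):=\int_{(0,\infty)}a^z\mu_1(da)/\Gamma(z+1)$. For $t,x\geq0$ we have $t^x\leq\Gamma(x+1)e^t$ and
$$
\frac{\Gamma(x+1)^2}{|\Gamma(z+1)|^2}=\prod_{j\geq1}\Big(1+\frac{y^2}{(x+j)^2}\Big)\leq\frac{\sinh\pi y}{\pi y}\leq e^{\pi|y|}.
$$
Taking $t=e^ra$, we see that $\tilde c$ satisfies~\eqref{eq:type}. Since $\tilde c(n)=c_n(1)=m(0)\cdots m(n-1)$ for $n\geq1$, Carlson's theorem gives $\tilde c(z+1)=m(z)\tilde c(z)$ on $\HH$. As $\tilde c(1)=m(0)\neq0$, it follows that $\tilde c(0)=1$.

Suppose that $\tilde c(z_0)=0$ for some $z_0\in\HH$. Then $\tilde c(z_0+n)=0$ for all $n$, and Carlson's theorem gives $\tilde c\equiv0$, which is false. So $\tilde c$ is zero-free and hence positive on $[0,\infty)$. This proves~\eqref{eq:Z}.

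The function $\log\tilde c-\log c$ is $1$-periodic, so it extends to an entire function. Its real part is at most $C(1+y^4)$. It is therefore a polynomial, hence constant, and equal to its value $0$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
(i) By Lemma~\ref{lem:nec}, condition~\eqref{eq:Z} holds and $M$ is bounded for $0\leq x\leq1$. Now apply~\eqref{eq:raabe}.

\medskip
\noindent (ii) It suffices to find a signed measure on $(0,\infty)$ whose total variation has all exponential moments and whose power moments are $M(n)=n!\,c_n(1)$.

Since $|\psi|-\log|\psi|\geq1$, we have $\Omega(y)\geq1+\log(1+2y)$. Also $|\psi(z)|+h(z)\leq C\Omega(y)$ for $z\in\HH$ with $|z|\leq2y$. Let $y\geq1$. By~\eqref{eq:raabe} and the recursion for $M$, the mean of $\log|M|$ over $[1,2]+iy$ is at most $-\Theta(y)+C\Omega(y)$. By~\eqref{eq:osc} and Stirling's formula, its oscillation on this segment is at most $C\Omega(y)$. Using $M(z)=M(z+1)/\psi(z)$ for $x\leq1$, we obtain
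\begin{equation}\label{eq:Mbound}
|M(x\pm iy)|\leq e^{-\Theta(y)+C\Omega(y)},\qquad0\leq x\leq2,\quad y\geq1 .
\end{equation}
By the recursion, $M$ decays faster than any power of $|y|$ in every vertical strip of $\HH$. Hence the real function
$$
f(\tau):=\frac1{2\pi}\int_\cR M(x+iy)e^{-(x+iy)\tau}dy
$$
does not depend on $x\geq0$.

Next, differentiate $M(z)=M(z+1)/\psi(z)$. Cauchy's estimate for $M'(1+iy)$ and the bound $|\psi'(iy)|\leq C(1+|y|)$ give
$$
|M'(\pm iy)|\leq\max_{|v-y|\leq1}e^{-\Theta(v)+C\Omega(v)},\qquad y\geq2 .
$$
So $M(i\,\cdot)$ and its derivative are square integrable, and $f\in L^1(\cR)$.

Fix $r>0$ and write $M(n+iy)=M(iy)\prod_{j<n}\psi(j+iy)$. For $|y|\geq n\geq1$ the product is bounded by
$$
(C\Omega(|y|))^n\leq n!\,r^{-n}e^{Cr\Omega(|y|)}.
$$
For $|y|\leq n$ it is bounded by $(o(n))^n\leq C_rn!\,r^{-n}$, because $\psi(z)=o(|z|)$. With~\eqref{eq:Mbound} and the hypothesis, we get $\int|M(n+iy)|dy\leq C_rn!\,r^{-n}$. Thus $|f(\tau)|(re^\tau)^n/n!\leq C_r$ for all $n\geq0$. Multiplying by $2^{-n}$ and summing gives $|f(\tau)|\leq2C_r\exp(-re^\tau/2)$. Since $r$ is arbitrary, the image of $f(\tau)d\tau$ under $\tau\mapsto e^\tau$ has the required exponential moments. By Fourier inversion its power moments are $M(n)$.

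\medskip
\noindent (iii) Necessity is part (i). Suppose that~\eqref{eq:Z} holds and $\Theta$ is bounded below. Then $a_0>0$. After decreasing $\eta$, the function $m$ has no zeros for $x\geq-\eta$, and there
$$
\log\psi(z)=\log a_0+(1-\beta)\log(1+z)+\sum_{0<\alpha<2}d_\alpha(1+z)^{-\alpha}+O(|1+z|^{-2}),
$$
with finitely many nonzero real coefficients $d_\alpha$.

If $\beta\neq1$, then $\Theta(y)\sim\frac\pi2(1-\beta)y$ and $\Omega(y)=o(y)$. If $\beta=1$ and $d_\alpha\neq0$ for some $\alpha<1$, take the smallest such $\alpha$. Then $\Theta(y)\sim-d_\alpha\sin(\frac{\pi\alpha}2)y^{1-\alpha}/(1-\alpha)$ and $\Omega(y)=O(\log y)$. In both cases the lower bound on $\Theta$ forces $\Theta/\Omega\to+\infty$, and (ii) applies.

In the remaining case $\Theta(y)=-d_1\log y+O(1)$, so $d_1\leq0$. Put
$$
G(z):=d_1\log(1+z)+\sum_{1<\alpha<2}\frac{d_\alpha}{1-\alpha}(1+z)^{1-\alpha}.
$$
Then $\log\psi(z)=\log a_0+G(z+1)-G(z)+e(z)$ with $e(z)=O(|1+z|^{-2})$. Define
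$$
M_*(z):=C_*\,a_0^z\exp\Big(G(z)-\sum_{j\geq0}e(z+j)\Big),
$$
with $C_*$ chosen so that $M_*(0)=1$. We have $M_*(z+1)=\psi(z)M_*(z)$, so $M_*(n)=n!\,c_n(1)$.

The sum over $j$ is $O(|1+z|^{-1})$. Expanding the exponential, we write $a_0^{-z}M_*(z)$ as a finite linear combination of powers $(1+z)^{-p}$, $p\geq0$, plus a holomorphic remainder which is $O(|1+z|^{-1})$ for $x>-\eta$. Each power is the Laplace transform of a gamma distribution or of $\delta_0$. By the Paley-Wiener theorem, the remainder is the Laplace transform of a function in $e^{-\eta\tau}L^2(0,\infty)\subset L^1(0,\infty)$. Hence $M_*(z)=\int a^z\mu_1(da)$ for a finite signed measure $\mu_1$ on $(0,a_0]$, and $k$ is subordinating.
\end{proof}

The proof of uniqueness rests on the next lemma, which supplies approximate solutions of the adjoint equation on the Mellin side.

\begin{lemma}\label{lem:test}
Let $k$ be nondegenerate and subordinating. There are $b\in\cR$, $C<\infty$ and a sequence of triples $(\ell,N,Y)$ of positive numbers, with $\ell,N\to\infty$, such that $\Psi(z):=e^{-\ell z}/c(z)$ has the following properties.

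\noindent (i) $|\Psi|\leq e^{-N/2}$ on the two segments $[1,2]\pm iY$.

\noindent (ii) There is a path $\gamma$ in $\{x\geq1\}$ from $1-iY$ to $1+iY$, of length at most $N^C$, on which $|\Psi/m|\leq Ce^{-N/2}$.

\noindent (iii) There is a holomorphic function $R$ on $\{x>1\}$, with $|R|\leq e^{N/4}$, such that
$$
B(y):=\1_{[-Y,Y]}(y)\,R(1+iy)\Psi(1+iy)
$$
satisfies $|B|\leq1$, and $B(y)\to e^{-iby}$ along the sequence, for almost every $y$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\ell$ and $N$.} Put
$$
p_\ell(z):=P(z)+\ell x=-\log|\Psi(z)|,\qquad N(\ell):=\max_{x\geq0}p_\ell(x).
$$
By~\eqref{eq:mdecay} and~\eqref{eq:c}, $P(x)\leq C(1+x)-\delta x\log(1+x)$. So the maximum is attained at some point $\sigma=\sigma(\ell)$, and $N(\ell)\leq Ce^{\ell/\delta}$ for $\ell\geq0$. The function $N(\cdot)$ is convex. Since $N(\ell)\geq P(x)+\ell x$ for every $x$, we have $N(\ell)/\ell\to\infty$.

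By~\eqref{eq:type}, the function $c(z)e^{\ell z+i\pi z/2}$ is bounded in the first quadrant. Its modulus is at most $C_0$ on the imaginary axis and at most $e^{N(\ell)}$ on the real axis. The Phragm\'en-Lindel\"of principle and symmetry give, for all large $\ell$,
\begin{equation}\label{eq:upper}
p_\ell(z)\leq N(\ell)+\tfrac\pi2|y|,\qquad z\in\HH .
\end{equation}
Fix $\rho>\max\{1,1/\delta\}$. By maximizing $e^{-\rho\ell}N(\ell)$ over half-lines $[\ell_0,\infty)$, we find arbitrarily large $\ell$ with
\begin{equation}\label{eq:peak}
N(\ell+s)\leq e^{\rho s}N(\ell),\qquad s\geq0 .
\end{equation}
From now on $\ell$ is a large number of this kind, $N:=N(\ell)$ and $p:=p_\ell$. Constants do not depend on $\ell$.

From $N(\ell+s)\geq N+s\sigma$ and~\eqref{eq:peak} we get $\sigma\leq\rho N$. The harmonic function $N+\pi\sigma-p$ is nonnegative on the half-disc $\HH\cap\{|z|\leq2\sigma\}$. It is at least $N-C$ on the diameter, by~\eqref{eq:type}, and it equals $\pi\sigma$ at $\sigma$. The harmonic measure of the diameter seen from $\sigma$ is an absolute constant. Hence
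\begin{equation}\label{eq:sigma}
N/C\leq\sigma\leq\rho N .
\end{equation}
Also, by~\eqref{eq:type} and $\ell=o(N)$,
\begin{equation}\label{eq:small}
p(1+iy)\leq\ell+C+\tfrac\pi2|y|\leq N/4,\qquad|y|\leq N/8 .
\end{equation}

\emph{Step 2: estimates on a half-disc.} For $\Lambda\geq2\rho$ let $D:=\{x>1,\ |z-1|<\Lambda N\}$, and let $\omega$ be its harmonic measure at $\sigma$. On the arc $z=1+\Lambda Ne^{i\vartheta}$, $|\vartheta|<\pi/2$, reflection of the Poisson kernel of the disc gives $d\omega\leq C_2\Lambda^{-1}d\vartheta$, where $C_2$ depends only on $\rho$. By~\eqref{eq:upper} and~\eqref{eq:peak}, on the arc
$$
p=p_{\ell+s}-sx\leq e^{\rho s}N+\Lambda N(\tfrac\pi2-s\cos\vartheta),\qquad s\geq0 .
$$
We fix first $s$ and then $\Lambda$, both large and independent of $\ell$, so that
\begin{equation}\label{eq:arc}
\int_{\mathrm{arc}}p^+d\omega\leq C_2N\Big(\frac{\pi e^{\rho s}}{\Lambda}+\int_{-\pi/2}^{\pi/2}(\tfrac\pi2-s\cos\vartheta)^+d\vartheta\Big)\leq\frac N4 .
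\end{equation}

The harmonic function $Q:=N+2\pi\Lambda N-p$ is nonnegative on $\HH\cap\{|z|\leq4\Lambda N\}$, and $Q(\sigma)=2\pi\Lambda N$. This and~\eqref{eq:sigma} have three consequences.

First, Harnack's inequality gives $Q\leq CN$ on $[N,2N]$, and $|\nabla p|\leq C$ on $[\sigma,\sigma+1]$. Since $-\log m(\sigma)=\ell+p(\sigma)-p(\sigma+1)$, it follows that
\begin{equation}\label{eq:hsigma}
h(\sigma)=\ell+O(1)=o(N).
\end{equation}
Second, Harnack chains of length $O(\log N)$, applied to $Q$ and to $h$, give
\begin{equation}\label{eq:grad}
|\nabla p|+|\nabla h|\leq N^C\quad\text{on }\{x\geq1,\ |z|\leq2\Lambda N\}.
\end{equation}
Third, for $1\leq x\leq N$ consider the right half-disc with centre $x$ and radius $2\Lambda N$. Its harmonic measure at $x+N$ has density at least $1/(CN)$ on the middle half of the diameter. As $Q\geq0$ and $Q(x+N)\leq CN$, we obtain
\begin{equation}\label{eq:L1}
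\int_{-\Lambda N}^{\Lambda N}|p(x+iy)|\,dy\leq CN^2,\qquad1\leq x\leq N .
\end{equation}

\emph{Step 3: the path.} Put $\tilde p:=p-C_1h$, with $C_1$ from~\eqref{eq:osc}. By~\eqref{eq:hsigma}, $\tilde p(\sigma)=N-o(N)$. Let $G$ be the component of $\{z\in D:\tilde p(z)>2N/3\}$ which contains $\sigma$. Suppose that $\overline G$ does not meet the diameter of $D$. Then on $\partial G$ the function $\tilde p-2N/3$ is at most the harmonic extension to $D$ of $p^+\1_{\mathrm{arc}}$. The maximum principle and~\eqref{eq:arc} give $\tilde p(\sigma)\leq11N/12$, which is false for large $\ell$.

Hence $\overline G$ contains a point $1+iY$ with $|Y|\leq\Lambda N$. By symmetry and~\eqref{eq:small}, we may assume $Y>N/8$. Divide $\{x\geq1\}$ into closed squares whose side is a sufficiently large negative power of $N$. By~\eqref{eq:grad}, $\tilde p\geq N/2$ on all squares that meet $\overline G$. There are at most $N^C$ such squares, and their union is connected. So it contains a polygonal path from $\sigma$ to $1+iY$ of length at most $N^C$. Together with its mirror image, this path forms $\gamma$.

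On $\gamma$ we have $|\Psi/m|\leq Ce^{h-p}\leq Ce^{-\tilde p}$, which proves (ii). By~\eqref{eq:osc}, $p(1+w\pm iY)\geq\tilde p(1\pm iY)$ for $0\leq w\leq1$, which proves (i).

\emph{Step 4: the function $R$.} Put
$$
q(y):=\min\{p(1+iy),N/4\}\,\1_{[-\Lambda N,\Lambda N]}(y).
$$
Let $R$ be the zero-free holomorphic function on $\{x>1\}$, positive on the real axis, for which $\log|R|$ is the Poisson integral of the even function $q$. Then $|R|\leq e^{N/4}$ and $|B|\leq1$.

The function $\log|R\Psi|=\log|R|-p$ is harmonic on the half-disc $\{x>1,\ |z-1|<N/8\}$. By~\eqref{eq:small} it extends continuously by zero to the diameter. By~\eqref{eq:L1} and the $L^1$-contractivity of the Poisson integral, its $L^1$-norm over the half-disc is at most $CN^3$. Its odd reflection is harmonic in the whole disc and, by the mean value property, bounded by $CN$ for $|z-1|\leq N/16$. Therefore $g:=\log(R\Psi)$ extends holomorphically to the disc, is real on the real axis, and satisfies
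$$
g(1)=0,\qquad|g'(1)|\leq C,\qquad|g''(z)|\leq C/N\quad\text{for }|z-1|\leq N/32 .
$$
Along a subsequence, $g'(1)$ converges to a real number $-b$. Then $B(y)=e^{g(1+iy)}\to e^{-iby}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u$ be a solution with $u_0=0$. We must show that $u=0$. We may replace $u$ by $(\lambda_0-L)^{-3}u$, with $\lambda_0$ in the resolvent set, and so assume that $L^4u$ is locally bounded. Then $u=K^4L^4u$ and $Lu=K^3L^4u$. Hence
$$
v(\tau):=u(e^{\tau/\theta})\1_{(-\infty,0]}(\tau)
$$
satisfies $\|v(\tau)\|+\|Lv(\tau)\|\leq Ce^{3\tau}$. The function
$$
w(\tau):=\int_0^1k(1,s)Lv(\tau+\theta\log s)\,ds
$$
is bounded on $\cR$, and~\eqref{eq:main} says that $w(\tau)=e^{-\tau}v(\tau)$ for $\tau\leq0$. Put
$$
U(z):=\int_{-\infty}^0e^{-z\tau}v(\tau)\,d\tau,\qquad E(z):=\int_0^\infty e^{-z\tau}w(\tau)\,d\tau .
$$
These functions are holomorphic and bounded for $x\leq2$ and for $x\geq1$, respectively. Taking the two-sided Laplace transform of $w$, we get
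$$
m(z)LU(z)=U(z+1)+E(z),\qquad x=1 .
$$

Take the objects of Lemma~\ref{lem:test} and put $V:=\Psi U$. Since $e^\ell\Psi(z+1)=\Psi(z)/m(z)$,
\begin{equation}\label{eq:V}
e^\ell V(z+1)-LV(z)=-\frac{\Psi(z)}{m(z)}E(z),\qquad x=1 .
\end{equation}
For $s\geq0$ let
$$
I(s):=\int_{1-iY}^{1+iY}e^{-s(z-1)}V(z)\,dz .
$$
By Cauchy's theorem and Lemma~\ref{lem:test}~(i), the same integral from $2-iY$ to $2+iY$ equals $I(s)+J(s)$, where $\|J(s)\|\leq Ce^{-N/2}/(1+s)$. Multiply~\eqref{eq:V} by $e^{-s(z-1)}$, integrate from $1-iY$ to $1+iY$, and move the path on the right side to $\gamma$. This gives
$$
(e^{\ell+s}-L)I(s)=-e^{\ell+s}J(s)-\int_\gamma e^{-s(z-1)}\frac{\Psi(z)}{m(z)}E(z)\,dz .
$$
We have $\|(\lambda-L)^{-1}\|\leq C/\lambda$ for large real $\lambda$. With Lemma~\ref{lem:test}~(ii) we obtain, for large $\ell$,
\begin{equation}\label{eq:I}
\|I(s)\|\leq\frac{CN^Ce^{-N/2}}{1+s},\qquad s\geq0 .
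\end{equation}

Write $\widehat g(s):=\int_\cR e^{-isy}g(y)dy$. Fix $\ffi^*\in X^*$ and put
$$
f(y):=\langle U(1+iy),\ffi^*\rangle,\qquad F(y):=\1_{[-Y,Y]}(y)\Psi(1+iy)f(y).
$$
Then $f\in L^2(\cR)$, $\widehat f(s)=2\pi e^s\langle v(-s),\ffi^*\rangle$ and $\widehat F(s)=-i\langle I(s),\ffi^*\rangle$ for $s\geq0$, the formula for $\widehat f$ being valid for almost all real $s$. Let $\chi\in L^2(0,\infty)$. By the Paley-Wiener theorem, $R(1+i\,\cdot)\widehat\chi=\widehat{\chi_1}$ for some $\chi_1\in L^2(0,\infty)$ with $\|\chi_1\|_2\leq e^{N/4}\|\chi\|_2$. By Parseval's formula and~\eqref{eq:I},
$$
\Big|\int_\cR Bf\widehat\chi\,dy\Big|=\Big|\int_0^\infty\widehat F\chi_1\,ds\Big|\leq CN^Ce^{-N/4}\|\chi\|_2\longrightarrow0 .
$$
Lemma~\ref{lem:test}~(iii) and dominated convergence yield
$$
0=\int_\cR e^{-iby}f(y)\widehat\chi(y)\,dy=\int_0^\infty\widehat f(s+b)\chi(s)\,ds .
$$
Here $\chi$ and $\ffi^*$ are arbitrary, and $v$ is strongly measurable. So $v=0$ almost everywhere on $(-\infty,-b)$, and $u=0$ almost everywhere on $(0,e^{-|b|/\theta})$.

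The number $b$ depends only on $k$. For every $T>0$, the function $u(T\,\cdot)$ solves the same equation with the generator $T^\theta L$. Hence $u=0$ almost everywhere on $(0,Te^{-|b|/\theta})$ for all $T$. Consequently $u=KLu=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The implication (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a). Let $u$ be a solution with $u_0=0$. Fix $t$ and put $\ffi_n:=K^nu(t)$. Since $L$ is closed, $\ffi_n\in\Dom(L)$ and $L\ffi_{n+1}=K^n(KLu)(t)=\ffi_n$. By Lemma~\ref{lem:K} and (c), $u(t)=\ffi_0=0$.

(b)$\Rightarrow$(c). Suppose that $(\ffi_n)$ and $\delta$ violate (c). Choose $\beta\in(0,1)$ with $2\beta<\delta$, and let $k_0(t,s):=(t-s)^{\beta-1}\1_{\{0<s<t\}}/\Gamma(\beta)$. The corresponding function is $\Phi_0(t,\lambda)=E_\beta(\lambda t^\beta)$, and $E_\beta(-\cdot)$ is completely monotone~\cite{Pol}.

For $n\geq1$ let $I_n:=(\frac1{n+1},\frac1n)$, and let $\chi_n$ be the tent function of height one on $I_n$. Put
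$$
d_n:=\frac{(2/n^2)^{\beta-1}}{\Gamma(\beta)},\qquad q(t,s):=\sum_{n\geq1}d_n\chi_n(t)\1_{I_{n+1}}(s).
$$
For $t\in I_n$ and $s\in I_{n+1}$ we have $0<t-s<2/n^2$. So $0\leq q\leq k_0$. Define
$$
k(t,s):=\begin{cases}k_0(t,s),&t\leq1,\\ (k_0-q)(t-1,s)+q(t-1,s-1),&1<t\leq2,\\0,&t>2.\end{cases}
$$
This kernel is nonnegative and satisfies Assumption~\ref{ass:k1} with $\alpha^*=1-\beta$ and small $\eps$. The function equal to $\Phi_0(t,\lambda)$, $\Phi_0(t-1,\lambda)$ and $1$ on the three respective intervals solves the scalar equation for $k$, because the two terms containing $q$ cancel. By Lemma~\ref{lem:K} it equals $\Phi(t,\lambda)$. So every $\Phi(t,-\cdot)$ is completely monotone.

Let $\gamma_n:=d_n|I_{n+1}|/2\geq n^{-2\beta}/C$. By construction, $K[\chi_{n+1}(\cdot-1)]=\gamma_n\chi_n(\cdot-1)$ and $K[\chi_1(\cdot-1)]=0$. Put
$$
u(t):=\sum_{n\geq1}\frac{\chi_n(t-1)}{\gamma_1\cdots\gamma_{n-1}}\,\ffi_n .
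$$
Since $2\beta<\delta$, the series converges uniformly in the graph norm. Termwise evaluation gives $KLu=u$. As $L\ffi_1=\ffi_0\neq0$, the function $u$ is a nonzero continuous solution with $u_0=0$. Thus (b) fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We have $|m(z)|\leq3/|1+z|$ for $x>-1/2$. By the Paley-Wiener theorem, $m(z)=\int_0^\infty e^{-(z+1/2)\tau}f(\tau)d\tau$ with a real $f\in L^2(0,\infty)$. So $m$ is the symbol of the kernel with $\theta=1$ and $k(1,s)=s^{-1/2}f(-\log s)\in L^2(0,1)$. Condition~\eqref{eq:Z} is clear. The function $1+F$ satisfies the same recursion as $M$. Hence $n!\,c_n(1)=1+F(n)$, and the proof of~\eqref{eq:raabe} applies to $1+F$ and shows that $\Theta$ is bounded.

If $F$ is the Laplace transform of a finite signed measure, then $1+F(z)=\int a^z\mu_1(da)$ for a finite signed measure $\mu_1$ on $(0,1]$, and $k$ is subordinating.

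Conversely, let $k$ be subordinating. Lemma~\ref{lem:nec} and Carlson's theorem, applied to $c(z)-(1+F(z))/\Gamma(z+1)$, give $1+F(z)=\int_{(0,\infty)}a^z\mu_1(da)$ on $\HH$. The entire function $\int_{(1,\infty)}a^z\mu_1(da)$ is then bounded in both half-planes and tends to $0$ as $z\to-\infty$, so it vanishes. Substituting $a=e^{-\tau}$ shows that $F$ is the Laplace transform of a finite signed measure.

Such a transform has a limit as $z\to+\infty$, whereas $\frac18(\cos\log(1+z)-1)$ has none. This function satisfies the hypotheses, because $|\cos\log(1+z)|\leq\cosh(\pi/2)<3$.
\end{proof}

\end{document}
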